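\documentclass[a4paper, reqno, 10pt]{amsart}
\usepackage{amssymb}
\usepackage[centering]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exms}[defn]{Examples}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}

\def\Fib{\operatorname{Fib}}
\def\CoFib{\operatorname{CoFib}}
\def\Weq{\operatorname{Weq}}
\def\Coker{\operatorname{Coker}}
\def\Ker{\operatorname{Ker}}
\def\Cone{\operatorname{Cone}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\coh{\operatorname{coh}}
\def\Spec{\operatorname{Spec}}
\def\Ho{\operatorname{Ho}}
\def\Ch{\operatorname{Ch}}
\def\A{\mathcal A}
\def\PP{\mathcal P}
\def\I{\mathcal I}
\def\OO{\mathcal O}

\title{Model structures on complexes of coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

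\begin{document}

\begin{abstract}
Right bounded complexes of coherent sheaves on a scheme projective over a noetherian ring are shown to carry a model structure whose weak equivalences are the quasi-isomorphisms. The same holds for bounded complexes, if the scheme is Cohen--Macaulay with a dualizing sheaf, and in particular for every smooth projective variety. The constructions use approximations in place of the small object argument, and need neither projective nor injective objects. Conversely, the description of the homotopy category as an additive quotient gives an obstruction to all such model structures. For a smooth quasi-projective variety with finitely generated ring of regular functions, one exists if and only if the variety is proper over the spectrum of that ring.
\end{abstract}

\maketitle

\section{\bf Introduction}

We ask whether the derived category of coherent sheaves on a variety comes from a model structure on the complexes of coherent sheaves themselves. The answer is positive for smooth projective varieties, and negative for the punctured affine plane.

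Both answers rest on ideas of X.-S. Lu and P. Zhang \cite{LZ}. Their construction of fibrant model structures replaces all smallness conditions by the contravariant finiteness of one subcategory: a morphism $f: A\longrightarrow B$ is made into a fibration $(f,t): A\oplus U\longrightarrow B$ by adding an approximation $t$. This can be done in a category without infinite coproducts, and it is the starting point of our constructions. They also prove that the homotopy category of any model structure on a weakly idempotent complete additive category is an additive quotient of the category of cofibrant-fibrant objects. We use this to exclude model structures about which only the weak equivalences are known.

\subsection{Complexes of coherent sheaves}

For an abelian category $\A$, let $\Ch^b(\A)$, $\Ch^-(\A)$ and $\Ch^+(\A)$ be the categories of bounded, right bounded and left bounded complexes. A model structure on one of them will be called {\it derived} if its weak equivalences are the quasi-isomorphisms. Since these categories have finite limits and colimits, such a structure makes them closed model categories in the sense of D. Quillen.

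One of Quillen's first examples is a derived model structure on $\Ch^-(\A)$, for $\A$ with enough projective objects \cite{Q}. The category $\coh X$ of coherent sheaves on a projective variety of positive dimension has neither enough projective nor enough injective objects. The usual remedy is to pass to unbounded complexes of quasi-coherent sheaves. Model structures on these were constructed by M. Hovey \cite{H1}, J. Gillespie \cite{G}, E. Enochs, S. Estrada and J. R. Garc\'ia-Rozas \cite{EEG}, D.-C. Cisinski and F. D\'eglise \cite{CD}, and S. Estrada, P. A. Guil Asensio, M. Prest and J. Trlifaj \cite{EGPT}. Those constructions use infinite colimits, which do not preserve coherence. Complexes of coherent sheaves are treated instead by weaker structures, such as Waldhausen categories \cite{TT} and derivable categories \cite{Ci}.

To our knowledge, the existence of a derived model structure on them has remained open even for an elliptic curve, and it has not been ruled out for any variety.

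\begin{thm}\label{main} Let $X$ be a closed subscheme of $\mathbb P^r_R$, where $R$ is a commutative noetherian ring.

$(1)$ \ $\Ch^-(\coh X)$ has a derived model structure.

$(2)$ \ Suppose that $X$ is Cohen--Macaulay with a dualizing sheaf, that is, some coherent sheaf on $X$ is a dualizing complex. Then $\Ch^b(\coh X)$ has a derived model structure.
\end{thm}

Thus $D^b(\coh X)$ is the homotopy category of a model structure on $\Ch^b(\coh X)$, for every smooth projective variety $X$. In general no such structure comes from the Hovey correspondence for abelian categories; see Proposition \ref{notabelian}.

\subsection{Construction from approximations}

Let $\PP$ and $\I$ be subcategories of an essentially small abelian category $\A$. Write $K$ and $D$ for the homotopy category and the derived category of $\A$. A complex $F$ is {\it local} if
$$\Hom_K(P,F[n])\longrightarrow \Hom_D(P,F[n])$$
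is bijective for all $P\in\PP$ and $n\in\mathbb Z$. Dually, a complex $C$ is {\it colocal} if $\Hom_K(C,I[n])\longrightarrow\Hom_D(C,I[n])$ is bijective for all $I\in\I$ and $n\in\mathbb Z$. The remaining terms are recalled in Section 2.

\begin{thm}\label{minus} Suppose that $\PP$ is generating and contravariantly finite, that $\PP^\perp$ is cogenerating, and that there is $d\ge0$ with $\Ext^j(\PP,\A)=0$ for all $j>d$. Then $\Ch^-(\A)$ has a derived model structure in which
\begin{align*}
\CoFib&=\{i \mid \text{each } i^n \text{ is a splitting monomorphism with cokernel in } \PP\},\\
\Fib&=\{p\mid \text{each } p^n \text{ is } \PP\text{-epic, and } \Ker p \text{ is local}\}.
\end{align*}
\end{thm}

Local complexes are the fibrant objects also in \cite{H1} and \cite{CD}. What makes a finite construction possible here is that the sheaves $\OO_X(-n)$, with $n\ge 0$ only, form a contravariantly finite subcategory of $\coh X$. The same one-sided truncation appears in D. Orlov's work \cite{O}.

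For bounded complexes, resolutions have to stop. We resolve positive degrees by $\PP$ and negative degrees by $\I$, and stop both processes in degree zero.

\begin{defn}\label{pair} A pair $(\PP,\I)$ of subcategories of $\A$ is an {\it approximation pair} if the following conditions hold.

$(1)$ \ $\PP$ is generating and contravariantly finite, and $\I$ is cogenerating and covariantly finite.

$(2)$ \ $\Ext^j(\PP,\I)=0$ for all $j\ge1$.

$(3)$ \ For each $M\in\A$ there is $d$ such that $\Ext^j(\PP,M)=0=\Ext^j(M,\I)$ for all $j>d$.
\end{defn}

Neither $\PP$ nor $\I$ is required to be self-orthogonal, and $\PP\cap\I$ may be zero. For an approximation pair, let $\CoFib$ and $\Fib$ be the following classes of morphisms of $\Ch^b(\A)$:
\begin{equation}\label{classes}
\begin{aligned}
i\in\CoFib&\iff\begin{cases} i^n \text{ is a splitting monomorphism with cokernel in }\PP, & n>0,\\ i^n \text{ is } \I\text{-monic}, & n\le 0,\\ \Coker i \text{ is colocal};\end{cases}\\
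p\in\Fib&\iff\begin{cases} p^n \text{ is a splitting epimorphism with kernel in }\I, & n<0,\\ p^n \text{ is } \PP\text{-epic}, & n\ge 0,\\ \Ker p \text{ is local}.\end{cases}
\end{aligned}
\end{equation}

\begin{thm}\label{bounded} For every approximation pair, the classes $(\ref{classes})$ are the cofibrations and the fibrations of a derived model structure on $\Ch^b(\A)$.
\end{thm}

\subsection{The homotopy category as an obstruction}

A {\it variety} is an integral separated scheme of finite type over a field. The next result makes no assumption on cofibrations and fibrations.

\begin{thm}\label{obstruction} Let $X$ be a normal variety, and $\Gamma=\Gamma(X,\OO_X)$. Suppose that $\Ch^*(\coh X)$ has a derived model structure, for some $*\in\{b,-,+\}$. Then there is a dense open subset $U\subseteq X$ such that $\Gamma(Z,\OO_Z)$ is integral over $\Gamma$ for every closed affine integral curve $Z\subseteq X$ meeting $U$.

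If moreover $\Gamma$ is finitely generated over the ground field, then $X\longrightarrow\Spec\Gamma$ is proper.
\end{thm}

\begin{cor}\label{criterion} Let $X$ be a smooth quasi-projective variety such that $\Gamma=\Gamma(X,\OO_X)$ is finitely generated. The following are equivalent.

$(1)$ \ $\Ch^b(\coh X)$ has a derived model structure.

$(2)$ \ $\Ch^-(\coh X)$ has a derived model structure.

$(3)$ \ $X\longrightarrow\Spec\Gamma$ is proper.
\end{cor}

We do not know whether the Cohen--Macaulay hypothesis in Theorem \ref{main}(2), or the finite generation in Corollary \ref{criterion}, can be removed. Complete varieties which are not projective are not covered.

\subsection{The organization} Section 2 collects the facts on approximations, liftings and local complexes. Theorems \ref{minus} and \ref{bounded} are proved in Sections 3 and 4, and Theorem \ref{main} is deduced in Section 5. Section 6 contains the proofs of Theorem \ref{obstruction} and Corollary \ref{criterion}, a comparison with abelian model structures, and examples. The version for left bounded complexes is in Section 7.

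\section{\bf Preliminaries}

\subsection{Approximations}
Subcategories are full, and closed under isomorphisms, finite direct sums and direct summands. A morphism $f$ is {\it $\PP$-epic} if $\Hom(P,f)$ is surjective for all $P\in\PP$. The subcategory $\PP$ is {\it contravariantly finite} if each object $M$ has a {\it right $\PP$-approximation}, that is, a $\PP$-epic morphism $P\longrightarrow M$ with $P\in\PP$. It is {\it generating} if each object is a quotient of an object of $\PP$. The dual terms are {\it $\I$-monic}, {\it covariantly finite}, {\it left $\I$-approximation} and {\it cogenerating}. Put
$$\PP^\perp=\{M\mid \Ext^{j}(\PP,M)=0 \text{ for } j\ge1\},\qquad {}^\perp\I=\{M\mid\Ext^{j}(M,\I)=0 \text{ for } j\ge1\}.$$

Differentials raise the degree. We write $Z^nF$ for cycles, and $\sigma$ and $\tau$ for the stupid and the canonical truncations. A complex $F$ is {\it $\PP$-acyclic} if $\Hom^\bullet(P,F)$ is acyclic for all $P\in\PP$. A {\it $\PP$-quasi-isomorphism} is a chain map with $\PP$-acyclic cone. If $\PP$ is generating, then $\PP$-epic morphisms are epimorphisms, and $\PP$-acyclic complexes are acyclic.

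The next lemma is standard. Its first two parts are the factorizations of a fibrant model structure in the sense of \cite{LZ}, with the $\PP$-quasi-isomorphisms as weak equivalences. Compare \cite[Subsection 4.3]{LZ} and \cite{CH}.

\begin{lem}\label{approx} Let $\PP$ be contravariantly finite, and $f:A\longrightarrow Y$ a morphism of $\Ch^-(\A)$.

$(1)$ \ There are a contractible $U\in\Ch^-(\PP)$, bounded if $Y$ is bounded, and $t:U\longrightarrow Y$ such that $(f,t):A\oplus U\longrightarrow Y$ is $\PP$-epic in each degree.

$(2)$ \ One has $f=pi$ in $\Ch^-(\A)$, where each $i^n$ is a splitting monomorphism with cokernel in $\PP$, each $p^n$ is $\PP$-epic, and $\Ker p$ is $\PP$-acyclic.

$(3)$ \ $\Hom_K(C,V)=0$ if $C\in\Ch^-(\PP)$ and $V$ is $\PP$-acyclic.
\end{lem}

\begin{proof} (1) Choose right approximations $P_n\longrightarrow Y^n$, with $P_n=0$ if $Y^n=0$. Let $U$ be the direct sum of the complexes $P_n\xrightarrow{1}P_n$ placed in degrees $n$ and $n+1$.

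(2) We define the middle term $X$ by descending induction, with $X^n=0$ for $n\gg0$. Given $X$ in degrees $>n$, put $M^n=Y^n\times_{Y^{n+1}}Z^{n+1}X$. Choose a right approximation $P^n\longrightarrow M^n$, and put $X^n=A^n\oplus P^n$. Together with $(f^n,i^{n+1}d):A^n\longrightarrow M^n$, it gives a $\PP$-epic morphism $X^n\longrightarrow M^n$, whose components are $p^n$ and $d^n$.

Now apply $\Hom(P,-)$. Lifting pairs $(y,0)$ shows that cycles lift to cycles. If $y$ is arbitrary and $z$ is a cycle over $dy$, then lifting $(y,z)$ lifts $y$. Lifting pairs $(0,z)$ shows that the kernel is acyclic.

(3) A null-homotopy is constructed by descending induction. \end{proof}

\subsection{Model structures}
A model structure is a triple $(\CoFib,\Fib,\Weq)$ satisfying the two out of three, retract, lifting and factorization axioms, as in \cite[Subsection 2.4]{LZ}. For a derived model structure on $\Ch^*(\A)$, the homotopy category is $D^*(\A)$.

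\begin{thm}[{\cite[Theorems 1.1 and 3.1]{LZ}}]\label{quotient} Consider a model structure on a weakly idempotent complete additive category $\mathcal E$. Let $\mathcal B$ be the subcategory of cofibrant-fibrant objects, and $\mathcal B_0\subseteq \mathcal B$ the subcategory of those which are trivial. Then the inclusion induces an equivalence $\mathcal B/\mathcal B_0\longrightarrow\Ho(\mathcal E)$.
\end{thm}

Lifting problems will be converted into extensions.

\begin{lem}\label{extension} Let $i:A\longrightarrow B$ be a monomorphism of complexes with cokernel $C$, and $p:X\longrightarrow Y$ an epimorphism with kernel $F$. Let $u:A\longrightarrow X$ and $v:B\longrightarrow Y$ satisfy $pu=vi$, and put $E=(X\times_YB)/A$. Then this square has a lifting if and only if
\begin{equation}\label{ses}0\longrightarrow F\longrightarrow E\longrightarrow C\longrightarrow0\end{equation}
splits. Moreover, $(\ref{ses})$ splits in degree $n$ in each of the following cases:

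$(1)$ \ $i^n$ is a splitting monomorphism, $C^n\in\PP$, and $p^n$ is $\PP$-epic;

$(2)$ \ $p^n$ is a splitting epimorphism, $F^n\in\I$, and $i^n$ is $\I$-monic.
\end{lem}

\begin{proof} The natural morphism $X\times_YB\longrightarrow E\times_CB$ is an isomorphism of extensions of $B$ by $F$, and it takes $(u,i)$ to $(0,i)$. So liftings correspond to morphisms $B\longrightarrow E$ over $C$ which vanish on $A$, that is, to sections of $(\ref{ses})$.

In case (1), the composition $X^n\times_{Y^n}B^n\longrightarrow B^n\longrightarrow C^n$ is $\PP$-epic. Hence $E^n\longrightarrow C^n$ is $\PP$-epic, and so it splits. Case (2) is dual, since $E$ is the homology of $A\longrightarrow X\oplus B\longrightarrow Y$. \end{proof}

For complexes $C$ and $F$, write $\Ext^1_{\Ch}(C,F)$ for the group of extensions in the abelian category of complexes. The connecting morphism of an extension gives a natural map
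$$\rho:\Ext^1_{\Ch}(C,F)\longrightarrow\Hom_D(C,F[1]).$$
The degreewise split extensions form a subgroup isomorphic to $\Hom_K(C,F[1])$. On it, $\rho$ is the canonical map.

\subsection{Local complexes} In this subsection $\PP$ is generating and contravariantly finite. The duals of the lemmas hold for colocal complexes.

\begin{lem}\label{local} $(1)$ \ If $F$ is local and $L\in\Ch^b(\PP)$, then $\Hom_K(L,F[n])\cong\Hom_D(L,F[n])$ for all $n$.

$(2)$ \ Let $0\to F'\to F\to F''\to0$ be exact, with $F\to F''$ degreewise $\PP$-epic. If two terms are local, then so is the third.

$(3)$ \ Contractible complexes and bounded complexes over $\PP^\perp$ are local. An acyclic complex is local if and only if it is $\PP$-acyclic. Locality is invariant under $\PP$-quasi-isomorphisms.

$(4)$ \ Let $S\in\Ch^-(\PP)$ be acyclic, $M\in\A$ and $d\ge0$. If $\Ext^j(\PP,M)=0$ for $j>d$, then $\Ext^j(Z^nS,M)=0$ for all $j>d$ and all $n$.
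\end{lem}

\begin{proof} Parts (1) and (2) follow from the five lemma, with induction on the length of $L$ in (1). An object of $\PP^\perp$ is local by definition. So (3) follows from (2) and the definitions. For (4), use descending induction and the sequences $0\to Z^nS\to S^n\to Z^{n+1}S\to0$. \end{proof}

\begin{lem}\label{localize} Let $p:X\longrightarrow Y$ be a degreewise $\PP$-epic morphism of $\Ch^-(\A)$. Suppose that $F=\Ker p$ has a quasi-isomorphism $F\longrightarrow G$ to a local complex $G\in\Ch^-(\A)$. Then $p=p'j$, where $p'$ is degreewise $\PP$-epic with local kernel, and $j$ is a degreewise splitting monomorphism with acyclic cokernel $S$. One can arrange either of the following:

$(1)$ \ $S\in\Ch^-(\PP)$;

$(2)$ \ when $F$ and $G$ are bounded: $S$ is bounded, and every term of $S$ lies in $\PP$, except possibly one term of negative degree, which is an object of cycles of an acyclic complex in $\Ch^-(\PP)$.
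\end{lem}

\begin{proof} Let $V$ be the cone of $F\longrightarrow G$, which is acyclic. Lemma \ref{approx}(2), applied to $0\longrightarrow V$, gives a $\PP$-quasi-isomorphism $\widetilde S\longrightarrow V$ with $\widetilde S\in\Ch^-(\PP)$. In particular $\widetilde S$ is acyclic. For (1), put $S=\widetilde S$.

For (2), choose $a<0$ such that $V^n=0$ for $n\le a+1$, and put $S=\tau^{\ge a}\widetilde S$. Then $S^a\cong Z^{a+1}\widetilde S$, and $\widetilde S\longrightarrow V$ factors through $S$. For $P\in\PP$, both $\Hom^\bullet(P,\widetilde S)$ and $\Hom^\bullet(P,S)$ are exact in degrees $\le a+1$, and they have the same cohomology in higher degrees. So $S\longrightarrow V$ is again a $\PP$-quasi-isomorphism.

In both cases, let $s$ be the composition $S[-1]\longrightarrow V[-1]\longrightarrow F$. The triangles
$$S[-1]\longrightarrow F\longrightarrow\Cone(s)\longrightarrow S,\qquad V[-1]\longrightarrow F\longrightarrow G\longrightarrow V$$
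in $K$ give a $\PP$-quasi-isomorphism $\Cone(s)\longrightarrow G$. Hence $\Cone(s)$ is local. Let $X'$ be the cone of $S[-1]\longrightarrow F\subseteq X$, and $j:X\longrightarrow X'$ the inclusion. Extending $p$ by zero on $S$ gives a chain map $p':X'\longrightarrow Y$. It is degreewise $\PP$-epic, and its kernel is $\Cone(s)$. \end{proof}

\section{\bf Right bounded complexes}

Throughout this section, $\PP$ and $d$ are as in Theorem \ref{minus}.

\subsection{Two lemmas}

\begin{lem}\label{enough} Each $F\in\Ch^-(\A)$ has a quasi-isomorphism to a local complex in $\Ch^-(\A)$.
\end{lem}

\begin{proof} The cogenerating class $\mathcal Q=\PP^\perp$ is closed under extensions and cokernels of monomorphisms. By dimension shifting it has the following property:
\begin{equation}\label{dim}\text{if } Q^0\to\cdots\to Q^d\to M\to0 \text{ is exact and all } Q^j\in\mathcal Q, \text{ then } M\in\mathcal Q.\end{equation}
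For a class with these properties, every complex has a quasi-isomorphism to a complex over the class \cite[I, Lemma 4.6(2)]{Ha}.

By $(\ref{dim})$, an acyclic complex over $\mathcal Q$ has its cycles in $\mathcal Q$, so it is $\PP$-acyclic. Thus every quasi-isomorphism between complexes over $\mathcal Q$ is a $\PP$-quasi-isomorphism. Now $\Hom_D(P,G[n])$ is the colimit of $\Hom_K(P,G'[n])$ over the quasi-isomorphisms $G\longrightarrow G'$, and those with $G'$ over $\mathcal Q$ are cofinal. It follows that every complex over $\mathcal Q$ is local.

Choose a quasi-isomorphism $F\longrightarrow G$ with $G$ over $\mathcal Q$. For large $N$ it factors through $\tau^{\le N}G$, which is a complex over $\mathcal Q$ by $(\ref{dim})$. \end{proof}

\begin{lem}\label{orthogonal} If $C\in\Ch^-(\PP)$ is acyclic and $F$ is local, then $\Hom^\bullet(C,F)$ is acyclic.
\end{lem}

\begin{proof} Put $C_m=\sigma^{\ge -m}C$. Then $\Hom^\bullet(C,F)$ is the inverse limit of the tower of surjections formed by the complexes $\Hom^\bullet(C_m,F)$. By Lemma \ref{local}(1), the cohomology groups of the $m$-th term are $\Hom_D(C_m,F[n])$.

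In $D$ one has $C_m\cong (Z^{-m}C)[m]$. So the inclusion $C_m\longrightarrow C_{m+d+1}$ is given in $D$ by an element of $\Ext^{d+1}(Z^{-m}C,Z^{-m-d-1}C)$, and this group is zero by Lemma \ref{local}(4). Hence, in each tower of cohomology groups, any composition of $d+1$ transition maps is zero. Both $\lim$ and $\lim^1$ of such a tower vanish, and the Milnor sequence gives the assertion. \end{proof}

\subsection{Proof of Theorem \ref{minus}}

{\bf Two out of three axiom and Retract axiom.} These follow from the definitions, since $\PP$ and the class of local complexes are closed under direct summands.

\smallskip

{\bf Lifting axiom.} Let $i\in\CoFib$ have cokernel $C$, and let $p\in\Fib$ have kernel $F$. By Lemma \ref{extension}, the obstruction to a lifting is a degreewise split extension, hence an element of $\Hom_K(C,F[1])$. If $p$ is a quasi-isomorphism, then $F$ is $\PP$-acyclic, and this group vanishes by Lemma \ref{approx}(3). If $i$ is a quasi-isomorphism, it vanishes by Lemma \ref{orthogonal}.

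\smallskip

{\bf Factorization axiom.} Lemma \ref{approx}(2) factors $f:A\longrightarrow Y$ as a cofibration followed by a trivial fibration. For the other factorization, write $f$ as $A\longrightarrow A\oplus U\longrightarrow Y$ by Lemma \ref{approx}(1). By Lemmas \ref{enough} and \ref{localize}(1), the second morphism is $p'j$ with $p'\in\Fib$ and $j$ a trivial cofibration. The composition of $j$ with $A\longrightarrow A\oplus U$ is a trivial cofibration. \hfill$\square$

\section{\bf Bounded complexes}

Throughout this section, $(\PP,\I)$ is an approximation pair, all complexes are bounded unless stated otherwise, and $\CoFib$ and $\Fib$ are as in $(\ref{classes})$. The situation is self-dual: passing to $\A^{\rm op}$ and changing the sign of degrees interchanges $\PP$ with $\I$, and $\CoFib$ with $\Fib$. Note that $\I\subseteq\PP^\perp$ and $\PP\subseteq{}^\perp\I$.

\subsection{A splitting lemma}
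For a square formed by a cofibration and a fibration, the extension $(\ref{ses})$ need not split in degree zero. The following lemma deals with this.

\begin{lem}\label{splitting} Let $C$ be colocal with $C^n\in\PP$ for $n>0$, and let $F$ be local with $F^n\in\I$ for $n<0$. Suppose that $C$ or $F$ is acyclic. Then every extension $0\to F\to E\to C\to0$ which splits in all nonzero degrees is split.
\end{lem}

\begin{proof} By duality we may assume that $F$ is acyclic.

{\it Step 1.} Put $C_+=\sigma^{>0}C\in\Ch^b(\PP)$. The pull-back of the extension to $C_+$ is degreewise split, and $\Hom_K(C_+,F[1])=0$ by Lemma \ref{local}(1). So $C_+$ lifts to a subcomplex of $E$, and our extension is the pull-back of
$$0\longrightarrow F\longrightarrow E/C_+\longrightarrow C/C_+\longrightarrow0.$$
This sequence agrees with the given one in degrees $\le0$. Since $C$ and $C_+$ are colocal, so is $C/C_+$. We may therefore assume that $C^n=0$ for $n>0$.

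{\it Step 2.} Since $H^1(F)=0$, the morphism $Z^0E\longrightarrow Z^0C=C^0$ is an epimorphism. So our extension is the push-out of $0\to\tau^{\le0}F\to\tau^{\le0}E\to C\to0$, which agrees with it in negative degrees. Hence we may also assume that $F$ is acyclic and concentrated in degrees $\le0$. The locality of $F$ will not be used again.

{\it Step 3.} Regard $Z=F^0$ as a subcomplex of $F$, and put $F_-=F/Z\in\Ch^b(\I)$. Consider the exact sequence
$$\Hom_{\Ch}(C,F_-)\xrightarrow{\ \partial\ }\Ext^1_{\Ch}(C,Z)\longrightarrow\Ext^1_{\Ch}(C,F)\longrightarrow\Ext^1_{\Ch}(C,F_-).$$
Let $e$ be the class of our extension. Then $\rho(e)=0$, because $F$ is acyclic. The image of $e$ in the last group is degreewise split and is killed by $\rho$. Since $C$ is colocal, $\Hom_K(C,F_-[1])\cong\Hom_D(C,F_-[1])$, so this image is zero. Thus $e$ comes from some $e'\in\Ext^1_{\Ch}(C,Z)$.

Up to sign, $\rho\partial$ is the composition
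$$\Hom_{\Ch}(C,F_-)\longrightarrow\Hom_D(C,F_-)\longrightarrow\Hom_D(C,Z[1]).$$
The first map is surjective since $C$ is colocal, and the second is bijective since $F$ is acyclic. After changing $e'$ by an element of the image of $\partial$, we may assume that $\rho(e')=0$.

Represent $e'$ by $0\to Z\to E'\to C\to0$. Then $Z\longrightarrow E'$ has a retraction in $D$. The complex $E'$ is concentrated in degrees $\le 0$, so
$$\Hom_D(E',Z)=\Hom_\A(H^0(E'),Z)=\Hom_{\Ch}(E',Z).$$
Hence the retraction is a chain map. Therefore $e'=0$, and $e=0$. \end{proof}

\subsection{Properties of cofibrations and local complexes}

\begin{lem}\label{composition} $\CoFib$ is closed under compositions.
\end{lem}

\begin{proof} The degreewise conditions are clearly preserved. For cofibrations $A\longrightarrow B\longrightarrow B'$, the inclusion $B/A\longrightarrow B'/A$ is degreewise $\I$-monic, being a push-out of $B\longrightarrow B'$. So $B'/A$ is colocal, by the dual of Lemma \ref{local}(2). \end{proof}

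\begin{lem}\label{enoughb} Each bounded complex $F$ has a quasi-isomorphism to a bounded local complex.
\end{lem}

\begin{proof} Since $\I$ is cogenerating, there is a quasi-isomorphism $F\longrightarrow J$ with $J\in\Ch^+(\I)$. Choose $N$ with $F^n=0$ for $n\ge N$, and choose $d\ge 0$ for $Z^NJ$ as in Definition \ref{pair}(3). For $P\in\PP$ and $j\ge1$ one has $\Ext^j(P,Z^{N+d}J)\cong\Ext^{j+d}(P,Z^NJ)=0$. So $\tau^{\le N+d}J$ is a bounded complex over $\PP^\perp$, and it is local. \end{proof}

\begin{lem}\label{staylocal} Let $F\longrightarrow F'$ be a quasi-isomorphism which is an isomorphism in positive degrees. If $F$ is local and $F'^n\in\I$ for $n<0$, then $F'$ is local.
\end{lem}

\begin{proof} Fix $P\in\PP$, and consider the maps
$$\Hom_K(P,F[n])\xrightarrow{\ \alpha_n\ }\Hom_K(P,F'[n])\xrightarrow{\ \beta_n\ }\Hom_D(P,F'[n]).$$
Their composition is bijective, so $\beta_n$ is surjective. For $n\ge1$ one has $Z^nF\cong Z^nF'$. Then $\alpha_n$ is surjective, and $\beta_n$ is injective.

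Let $n\le0$, and consider the triangle $\sigma^{\ge0}F'\to F'\to\sigma^{<0}F'\to(\sigma^{\ge0}F')[1]$ in $K$. The complex $\sigma^{<0}F'$ is local, since its terms lie in $\PP^\perp$. For $\sigma^{\ge0}F'$, the comparison map is bijective in degrees $\le0$: both groups are $\Hom(P,Z^0F')$ in degree zero, and both vanish in negative degrees. By the four lemma, $\beta_n$ is injective. \end{proof}

\subsection{Proof of Theorem \ref{bounded}}

{\bf Two out of three axiom and Retract axiom.} These follow from the definitions.

\smallskip

{\bf Lifting axiom.} Consider a square formed by $i\in\CoFib$ and $p\in\Fib$, one of which is a quasi-isomorphism. By Lemma \ref{extension}, the extension $(\ref{ses})$ splits in all nonzero degrees. By Lemma \ref{splitting} it splits, so the square has a lifting.

\smallskip

{\bf Factorization axiom.} By duality, it suffices to factor $f:A\longrightarrow Y$ as a trivial cofibration followed by a fibration.

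{\it Step 1.} Choose $(f,t):A\oplus U\longrightarrow Y$ as in Lemma \ref{approx}(1). The inclusion $A\longrightarrow A\oplus U$ is a trivial cofibration.

{\it Step 2.} By Lemmas \ref{enoughb} and \ref{localize}(2), $(f,t)$ factors as $A\oplus U\xrightarrow{j}X_1\xrightarrow{p_1}Y$, where $p_1$ is degreewise $\PP$-epic with local kernel. The morphism $j$ is degreewise split. Its cokernel is bounded and acyclic, with terms in $\PP$ in positive degrees. All terms of this cokernel lie in ${}^\perp\I$, by Lemma \ref{local}(4) with $d=0$, so it is colocal. Thus $j$ is a trivial cofibration.

{\it Step 3.} It remains to correct the negative degrees. Let $p:X\longrightarrow Y$ be degreewise $\PP$-epic, and let $m<0$. Choose a left $\I$-approximation $\iota:X^m\longrightarrow I$. Put $X'^m=Y^m\oplus I$, and let $X'^{m+1}$ be the push-out of
$$Y^m\oplus I\xleftarrow{\ (p^m,\,\iota)\ }X^m\xrightarrow{\ d\ }X^{m+1}.$$
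In all other degrees put $X'^n=X^n$. The differential $X'^m\longrightarrow X'^{m+1}$ is the canonical morphism to the push-out. The next differential is zero on $X'^m$ and equals $d$ on $X^{m+1}$. This defines a complex $X'$ and a chain map $X\longrightarrow X'$.

This chain map is $\I$-monic in degree $m$, and also in degree $m+1\le0$, since $\I$-monic morphisms are stable under push-outs. Its cokernel is a complex $N\xrightarrow{1}N$ in degrees $m$ and $m+1$, which is contractible. So $X\longrightarrow X'$ is a trivial cofibration.

The projection $Y^m\oplus I\longrightarrow Y^m$ extends $p$ to a chain map $p':X'\longrightarrow Y$, by the universal property of the push-out. This map is degreewise $\PP$-epic. It agrees with $p$ in degrees $<m$, and in degree $m$ it is a splitting epimorphism with kernel $I$.

Choose $m_0<0$ with $X_1^n=0=Y^n$ for $n<m_0$. Apply this construction, starting from $p_1$, successively for $m=m_0,\ldots,-1$. We obtain a factorization $X_1\longrightarrow X_2\xrightarrow{p_2}Y$ of $p_1$, where $p_2$ satisfies the degreewise conditions for a fibration. The morphism $X_1\longrightarrow X_2$ is a quasi-isomorphism, and an isomorphism in positive degrees. Since $p_1$ and $p_2$ are epimorphisms, the same holds for $\Ker p_1\longrightarrow\Ker p_2$. By Lemma \ref{staylocal}, $\Ker p_2$ is local. So $p_2\in\Fib$, and $A\longrightarrow X_2$ is a trivial cofibration by Lemma \ref{composition}. \hfill$\square$

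\smallskip

Combining this with Theorem \ref{quotient} gives a description of the bounded derived category without fractions.

\begin{cor}\label{normalform} Let $\mathcal B$ be the category of bounded complexes $B$ which are local and colocal, with $B^n\in\I$ for $n<0$ and $B^n\in\PP$ for $n>0$. Let $\mathcal B_0$ consist of the acyclic ones. Then $D^b(\A)\cong\mathcal B/\mathcal B_0$.
\end{cor}

\section{\bf Application to coherent sheaves}

Let $X\subseteq\mathbb P^r_R$ be as in Theorem \ref{main}, and $\A=\coh X$. We use the standard equivalences $D^*(\coh X)\cong D^*_{\rm coh}(X)$ for $*\in\{b,-\}$. We also use Serre's theorems \cite[2.2 and 2.3]{EGA}. For a coherent sheaf $M$ and $n\gg0$, the sheaf $M(n)$ is globally generated and has no higher cohomology; and $\bigoplus_{n\ge0}H^0(X,M(n))$ is a finitely generated $R[x_0,\ldots,x_r]$-module.

\subsection{Proof of Theorem \ref{main}(1)}
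Let $\PP$ consist of the direct summands of finite direct sums of the sheaves $\OO_X(-n)$ with $n\ge0$. It is generating.

Choose homogeneous generators of $\bigoplus_{n\ge0}H^0(X,M(n))$, of degrees $n_1,\ldots,n_s$. Every morphism $\OO_X(-n)\longrightarrow M$ with $n\ge0$ factors through the resulting morphism $\bigoplus_l\OO_X(-n_l)\longrightarrow M$. So $\PP$ is contravariantly finite.

The monomials $x_0^N,\ldots,x_r^N$ give a monomorphism $M\longrightarrow M(N)^{r+1}$, and $M(N)\in\PP^\perp$ for $N\gg0$. So $\PP^\perp$ is cogenerating. Finally, $X$ is separated and covered by $r+1$ affine open sets, so $\Ext^j(\PP,\A)=0$ for $j>r$. Thus Theorem \ref{minus} applies. \hfill$\square$

\subsection{Proof of Theorem \ref{main}(2)}
Let $\omega$ be a dualizing sheaf. After twisting it, we may assume that $H^j(X,\omega(n))=0$ for all $j>0$ and $n\ge0$. The functor $\mathbb D=R\mathcal Hom(-,\omega)$ is a duality on complexes with coherent cohomology, and there is $e\ge0$ such that $\mathcal Ext^j(M,\omega)=0$ for all coherent $M$ and all $j>e$; see \cite[V, \S2]{Ha}.

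Put $P^\dagger=\mathcal Hom(P,\omega)$ for $P\in\PP$. Since $\mathcal Hom(\omega,\omega)=\OO_X$, this contravariant functor is fully faithful on $\PP$. For $L\in\Ch^-(\PP)$ one has $\mathbb DL\cong L^\dagger$. Let $\I$ consist of the direct summands of those coherent sheaves $N$ which have a finite resolution
\begin{equation}\label{resolution}0\longrightarrow P_s^\dagger\longrightarrow\cdots\longrightarrow P_0^\dagger\longrightarrow N\longrightarrow0,\qquad P_l\in\PP.\end{equation}
The next lemma is a global form of the hulls of M. Auslander and R.-O. Buchweitz \cite{AB}. Their universal property does not follow from vanishing of $\Ext$ in our case, and we obtain it from locality.

\begin{lem}\label{hull} $\I$ is cogenerating and covariantly finite.
\end{lem}

\begin{proof} Let $M$ be coherent. By Theorem \ref{main}(1), $\mathbb DM$ is isomorphic in the derived category to a cofibrant-fibrant complex, that is, to a local complex $L\in\Ch^-(\PP)$. Then $J=L^\dagger$ is left bounded and isomorphic to $M$ in the derived category. Put $N=\Coker(J^{-1}\longrightarrow J^0)$. Then $M=H^0(J)$ is a subsheaf of $N$, and $\sigma^{\le0}J$ is a resolution of $N$ of the form $(\ref{resolution})$. So $\I$ is cogenerating.

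Let $g:M\longrightarrow N'$ be a morphism, where $N'$ has a resolution of the form $(\ref{resolution})$. This resolution is $L'^\dagger$ for some $L'\in\Ch^b(\PP)$ concentrated in degrees $\ge0$. By Lemma \ref{local}(1), $\mathbb Dg:L'\longrightarrow L$ is represented by a chain map. Its dual $J\longrightarrow L'^\dagger$ induces $g$ on $H^0$. It also induces a morphism $N\longrightarrow N'$ between the cokernels in degree zero, and this morphism extends $g$. Passing to direct summands, we see that $M\longrightarrow N$ is a left $\I$-approximation. \end{proof}

By the choice of $\omega$, the sheaves $P^\dagger$ lie in $\PP^\perp$. This class is closed under cokernels of monomorphisms, so $\I\subseteq\PP^\perp$.

For coherent $M$ and $P\in\PP$ one has $\Ext^j(M,P^\dagger)\cong\Hom_D(P,\mathbb DM[j])$, which vanishes for $j>r+e$. Dimension shifting along $(\ref{resolution})$ gives
\begin{equation}\label{uniform}\Ext^j(\A,\I)=0\qquad\text{for } j>r+e.\end{equation}
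Hence $(\PP,\I)$ is an approximation pair, and Theorem \ref{bounded} applies. \hfill$\square$

\section{\bf Obstructions and examples}

\subsection{Proof of Theorem \ref{obstruction}}
By Theorem \ref{quotient}, every object of $D^*(\coh X)$ is isomorphic to a cofibrant-fibrant complex, and every morphism between two such complexes is represented by a chain map. The point is that a function on a curve then becomes an endomorphism of sheaves on $X$, which has a characteristic polynomial.

Put $c=\dim X-1$; there is nothing to prove if $\dim X=0$. Fix a cofibrant-fibrant complex $B_0$ isomorphic to $\OO_X[c]$ in the derived category, and put $F=\tau^{\ge-c}\tau^{\le0}B_0$. Let $U$ be a dense regular open subset of $X$ on which the finitely many terms of $F$ are locally free.

Let $Z\subseteq X$ be a closed affine integral curve whose generic point $\eta$ lies in $U$. The sheaves $\mathcal Ext^q(\OO_Z,\OO_X)$ are coherent $\OO_Z$-modules, so they are globally generated and have no higher cohomology. Hence
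$$\Hom_D(\OO_Z,\OO_X[c])=\Gamma(X,\mathcal Ext^c(\OO_Z,\OO_X)).$$
The local ring $\OO_{X,\eta}$ is regular of dimension $c$, so the stalk of $\mathcal Ext^c(\OO_Z,\OO_X)$ at $\eta$ is a nonzero vector space over $k(\eta)$. Choose $\gamma:\OO_Z\longrightarrow\OO_X[c]$ whose germ $\gamma_\eta$ is nonzero.

Let $f\in\Gamma(Z,\OO_Z)$. Choose a cofibrant-fibrant complex $B$ isomorphic to $\OO_Z$ in the derived category, and chain maps $B\longrightarrow B$ and $B\longrightarrow B_0$ representing $f$ and $\gamma$. With $B'=\tau^{\le0}B$, they induce chain maps
$$\varphi:B'\longrightarrow B',\qquad g:B'\longrightarrow F,$$
which still represent $f$ and $\gamma$.

For $-c\le n\le0$, let $\chi_n$ be the characteristic polynomial of $\varphi^n$ on the generic stalk of $B'^n$. Modulo torsion, $B'^n$ is free at every point of codimension one. So the coefficients of $\chi_n$ are regular in codimension one, and they lie in $\Gamma$ since $X$ is normal. Put $\chi=\chi_{-c}\cdots\chi_0$, a monic polynomial over $\Gamma$.

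By the Cayley--Hamilton theorem, $\chi(\varphi)$ maps $B'^n$ into its torsion subsheaf for $-c\le n\le0$. The complex $F$ is concentrated in these degrees and is torsion-free on $U$. Hence the chain map $g\circ\chi(\varphi)$ vanishes on $U$. It represents $\gamma\circ\chi(f)$, so $\chi(f)\gamma_\eta=0$. Therefore $\chi(f)=0$, and $f$ is integral over $\Gamma$.

Now assume that $\Gamma$ is finitely generated. By Nagata's compactification theorem, $X$ is a dense open subscheme of an integral scheme $\overline X$ which is proper over $\Spec\Gamma$. Suppose that $\overline X\setminus X$ contains a closed point $x$. Choose a closed integral curve $\overline Z\subseteq\overline X$ which passes through $x$ and meets $U$. The curve $Z=\overline Z\cap X$ is closed in $X$ and is not complete, so it is affine.

By the first part, $\Gamma(Z,\OO_Z)$ is integral over $\Gamma$, and hence finite over $\Gamma$. Thus $Z$ is proper over $\Spec\Gamma$, and so it is closed in $\overline Z$. This is impossible, since $Z$ is dense in $\overline Z$ and $x\notin Z$. Hence $X=\overline X$. \hfill$\square$

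\subsection{Proof of Corollary \ref{criterion}}
By Theorem \ref{obstruction}, each of (1) and (2) implies (3). Assume (3). An immersion of $X$ into a projective space over the ground field gives an immersion $X\longrightarrow\mathbb P^r_\Gamma$. It is proper, and hence a closed immersion. Since $X$ is smooth, $\OO_X$ is a dualizing sheaf. So (1) and (2) follow from Theorem \ref{main}. \hfill$\square$

\subsection{Comparison with abelian model structures}
A model structure on an abelian category is {\it abelian} \cite{H2} if the cofibrations are the monomorphisms with cofibrant cokernel, and the fibrations are the epimorphisms with fibrant kernel.

\begin{prop}\label{notabelian} Let $X$ be a smooth projective variety over a field of characteristic zero, with $H^1(X,\OO_X)\ne0$. Then no derived model structure on $\Ch^b(\coh X)$ or $\Ch^-(\coh X)$ is abelian.
\end{prop}

\begin{proof} Suppose that there is an abelian one. Take a cofibrant complex $B$ quasi-isomorphic to $\OO_X$, and factor $B\longrightarrow0$ as a cofibration $B\longrightarrow W$ followed by a trivial fibration. Then $W$ is cofibrant, fibrant and acyclic. Since $B^0$ embeds in $W^0$, the rank of $W^0$ is positive. Every extension $0\to W\to E\to W\to0$ splits, because $E\longrightarrow W$ is a fibration and $0\longrightarrow W$ is a trivial cofibration.

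Let $0\to\OO_X\to V\to\OO_X\to0$ have class $\xi\ne0$, and take $E=W\otimes V$. In degree zero this extension has class $1\otimes\xi\in\Ext^1(W^0,W^0)$. Its trace is $\operatorname{rk}(W^0)\,\xi\ne0$; see \cite[\S10.1]{HL}. This is a contradiction. \end{proof}

\begin{exms}
$(1)$ \ Let $X$ be a complex smooth projective curve of positive genus, or a nonzero complex abelian variety. Then $\Ch^b(\coh X)$ has a derived model structure, but no abelian one.

\smallskip

$(2)$ \ Bounded complexes of coherent sheaves on the blow-up of $\mathbb A^2$ at a point have a derived model structure. Those on $\mathbb A^2\setminus\{0\}$ have none, since $\Gamma=k[x,y]$ and the inclusion in $\mathbb A^2$ is not proper. There is also none for a normal variety which is not complete and has only constant regular functions, such as $\mathbb P^2$ minus a point.

\smallskip

$(3)$ \ Let $R$ be a Cohen--Macaulay local ring with a canonical module. Theorem \ref{main}(2), with $r=0$, gives a derived model structure on the bounded complexes of finitely generated $R$-modules. No bound on the global dimension is needed.

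\smallskip

$(4)$ \ Let $\A$ have enough projective objects and enough injective objects, for example the finitely generated modules over an artin algebra. These two classes form an approximation pair, and all complexes are local and colocal. So $\Ch^b(\A)$ has a derived model structure. Its cofibrant complexes are those with projective terms in positive degrees, and its fibrant complexes are those with injective terms in negative degrees.
\end{exms}

\section{\bf The dual version: left bounded complexes}

Theorem \ref{minus}, applied to $\A^{\rm op}$, gives the following statement.

\begin{thm}\label{plus} Suppose that $\I$ is cogenerating and covariantly finite, that ${}^\perp\I$ is generating, and that there is $d\ge 0$ with $\Ext^j(\A,\I)=0$ for all $j>d$. Then $\Ch^+(\A)$ has a derived model structure in which
\begin{align*}
\CoFib&=\{i\mid \text{each } i^n \text{ is } \I\text{-monic, and } \Coker i \text{ is colocal}\},\\
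\Fib&=\{p \mid \text{each } p^n \text{ is a splitting epimorphism with kernel in } \I\}.
\end{align*}
\end{thm}

The subcategory $\I$ of Section 5 satisfies these hypotheses, by Lemma \ref{hull}, the inclusion $\PP\subseteq{}^\perp\I$, and $(\ref{uniform})$. Together with Theorem \ref{obstruction}, this gives our last result.

\begin{cor} If $X$ is as in Theorem \ref{main}$(2)$, then $\Ch^+(\coh X)$ has a derived model structure. If $X$ is as in Corollary \ref{criterion}, then $\Ch^+(\coh X)$ has one if and only if $X\longrightarrow\Spec\Gamma$ is proper.
\end{cor}

\end{document}
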